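\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\uD}{\underline{D}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uE}{\underline{E}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\ueta}{\underline{\eta}}
\newcommand{\ubeta}{\underline{\beta}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ucL}{\underline{\mathcal{L}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\les}{\lesssim}

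\begin{document}
\title{A short proof of the semi-global existence of weak null singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Angelopoulos, by which a weak null singularity in characteristic data for the Einstein vacuum equations propagates to future null infinity. Rescaling the spheres and compactifying the advanced time turns the problem into a local one, and the a priori estimate then consists of six short steps. The data may be large. The quantitative form of the theorem needs corrections, as we show by examples in Minkowski spacetime, and we prove it in corrected form.
\end{abstract}

\section{Introduction}

This article concerns the vacuum equations
\begin{equation}\label{einstein}
R_{\mu\nu}(g)=0
\end{equation}
with data on a complete outgoing null hypersurface $H_{u_0}$ and on a short ingoing one $\uH_{v_0}$. The shear may blow up at the far end $u=U$ of $\uH_{v_0}$. The main theorem of Angelopoulos \cite[Theorems 1.1 and 7.1]{Ang} says that this singularity reaches future null infinity and creates no other singularity on the way. Our goal is a short proof. Here is an informal statement; the precise one is Theorem \ref{main}.

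\begin{theorem}\label{informal}
Let smooth data be given for $u_0\le u<U$ and $v_0\le v<\infty$, such that:

i) on $\uH_{v_0}$, the shear $\hat\uchi$ and its angular derivatives are $O\big((U-u)^{-1}\log^{-a}\frac1{U-u}\big)$ with $a>1$, or more generally lie in a weighted $L^2_u$ space;

ii) on $H_{u_0}$, with $\|\cdot\|$ the $L^2$ norm on the spheres,
\[
\int_{v_0}^\infty\Big(\frac1v\|\hat\chi\|+\frac1v\|\hat\chi\|^2+\|\omega\|+v\|\omega\|^2\Big)dv<\infty ,
\]
the same holds for angular derivatives, and the other components decay at suitable rates.

If $U-u_0$ is small enough, then \eqref{einstein} has a unique smooth solution for $u_0\le u<U$, $v_0\le v<\infty$. The metric is continuous up to $u=U$. If $\hat\uchi$ is not square integrable initially, then the Christoffel symbols are not square integrable near $u=U$.
\end{theorem}

We do not need the data to be small or $v_0$ to be large, both of which are used in \cite{Ang}.

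The quantitative statement \cite[Theorem 7.1]{Ang} is false as printed, so we cannot prove it word for word. Section \ref{aside} gives three counterexamples, and we depart from the printed text in three corresponding ways.
\begin{enumerate}
\item The stated decay holds for $\eta$ only after its limit at infinity is subtracted.
\item With four derivatives on the data, we bound the fourth derivatives of the Ricci coefficients in flux norms. We obtain the stronger printed norms of these derivatives when the data have five.
\item The constants also depend on three initial norms that are used in the proof in \cite{Ang} but are missing from its list of hypotheses.
\end{enumerate}
All the other printed bounds are proved as they stand; see Remark \ref{compare}. We do not discuss the second theorem of \cite{Ang}, on impulsive waves.

\subsection{Historical remarks}
Local existence for smooth characteristic data is due to Rendall \cite{Ren} near the intersection sphere and to Luk \cite{Luk12} near the whole initial hypersurfaces. Luk and Rodnianski \cite{LR15,LR17} introduced renormalized energy estimates to treat impulsive waves. Luk \cite{Luk18} combined these with degenerate weights to construct local weak null singularities; see \cite{SSW} for a recent extension to Vlasov matter. For smooth data, Li and Zhu \cite{LZ} constructed a piece of null infinity by weighted estimates and a last slice argument. Zhao, Hilditch and Valiente Kroon \cite{ZHV} did so with the conformal method of Penrose and Friedrich \cite{Pen,Fri}, assuming a regular conformal structure. We know of no treatment of the singular semi-global problem other than \cite{Ang}.

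We borrow from these works. The renormalized curvature and the weight in $u$ come from \cite{LR17,Luk18}, and the weights in $v$ from \cite{Ang}. The auxiliary functions \eqref{aux} are variants of those in \cite{CK,Chr}. The idea of ordering the estimates so that large data are allowed is from \cite{Luk12}.

\subsection{Motivation and method}
The proof in \cite{Ang} estimates dozens of error integrals separately, each with its own decay rate. We instead put $x=-1/v$, divide the metric of the spheres by $v^2$, and rescale each unknown once. The renormalized equations then have bounded coefficients up to $x=0$, with one exception. That exception is a factor $v$ in one equation, and it is cancelled by the weight $1/v$ of the corresponding energy. Unlike the conformal field equations, this system involves neither $\alpha$, $\underline\alpha$ nor a conformal Ricci tensor, so it accepts the singular data.

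No decay then remains to be tracked. Since $H^3(\mathbb S^2)$ is an algebra, every error term is bounded at sight by a product of a few functions of $(u,x)$. What is left is Gr\"onwall's inequality on a finite rectangle. The only existence theorem we quote is the one for smooth data on compact hypersurfaces, and we use no information on its time of existence.

\subsection{Outline of the paper}
Sections \ref{dnf}--\ref{norms} contain the gauge, the unknowns, the equations and the norms. The theorem is stated in Section \ref{thm}. Sections \ref{basic} and \ref{data} prepare its proof, which is in Section \ref{proof}. The counterexamples are in Section \ref{aside}.

\section{Double null foliation and coordinate system}\label{dnf}

On $[u_0,U)\times[v_0,\infty)\times\mathbb S^2$, with $v_0>0$, we write
\[
g=-2\Omega^2(du\otimes dv+dv\otimes du)+\gamma_{AB}(d\theta^A-b^Adv)\otimes(d\theta^B-b^Bdv).
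\]
The level sets of $u$ and $v$ are $H_u$ and $\uH_v$, and they meet in the spheres $S_{u,v}$. As in \cite{Ang}, the gauge is fixed by $\Omega=1$ on $\uH_{v_0}$ and $b=0$ on $H_{u_0}$. Let
\[
L=\partial_v+b^A\partial_A,\qquad \uL=\partial_u,\qquad e_4=L,\qquad e_3=\Omega^{-2}\uL ,
\]
and let $\cL,\ucL$ be the Lie derivatives along $L,\uL$, restricted to the spheres. We set
\[
s=\frac1v,\qquad x=-s\in[x_0,0),\qquad h=s^2\gamma,\qquad D=v^2\cL,\qquad \uD=\ucL .
\]
Thus $Dx=1$ and $Dv=v^2$. The connection $\nabla$, traceless parts and the Hodge dual ${}^*$ of a 1-form are the same for $h$ and $\gamma$. Traces, contractions and the Gauss curvature $K$ refer to $h$ unless we indicate $\gamma$. For a symmetric 2-tensor $S$, a 1-form $\xi$ and functions $f_1,f_2$, put
\[
\cC S=\dv S-d\tr S,\qquad \cH\xi=(-\dv\xi,\curl\xi),\qquad \cH^*(f_1,f_2)=df_1+{}^*df_2 .
\]
The operators $\cH$ and $\cH^*$ are adjoint in $L^2$ of the sphere.

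\section{Connection and curvature coefficients}

With $\mathbf D$ the spacetime connection, the usual null components are
\begin{gather*}
\chi_{AB}=g(\mathbf D_Ae_4,e_B),\qquad \uchi_{AB}=g(\mathbf D_Ae_3,e_B),\qquad \omega=-\tfrac14g(\mathbf D_4e_3,e_4),\\
\eta_A=-\tfrac12g(\mathbf D_3e_A,e_4),\qquad \ueta_A=-\tfrac12g(\mathbf D_4e_A,e_3),\\
\beta_A=\tfrac12R_{A434},\qquad \ubeta_A=\tfrac12R_{A334},\qquad \rho=\tfrac14R_{4343},\qquad \sigma=\tfrac14{}^*R_{4343},
\end{gather*}
and $\check\sigma=\sigma+\frac12\hat\uchi\wedge_\gamma\hat\chi=\curl_\gamma\eta=-\curl_\gamma\ueta$. Our unknowns are $h$, $\Omega$, $\eta$ and
\begin{equation}\label{unknowns}
\begin{gathered}
Z=\chi-\frac\gamma v,\qquad Y=s\Omega^2\uchi,\qquad W=v\ueta,\qquad \varpi=v^3\omega,\qquad \tau=v^2\Big(\tr_\gamma\uchi+\frac2v\Big),\\
B=v^3\beta,\qquad \uB=\cC Y,\qquad \Psi=(k,\varsigma)=v^3\big(K_\gamma-v^{-2},\,-\check\sigma\big).
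\end{gathered}
\end{equation}
They satisfy
\begin{equation}\label{alg}
K=1+sk,\qquad \tr Y=\Omega^2(s\tau-2),\qquad \curl W=\varsigma,\qquad \curl\eta=-s\varsigma .
\end{equation}
We also use the functions
\begin{equation}\label{aux}
\mu=K-\dv\eta,\qquad \umu=k-\dv W,\qquad \nu=\dv(d\varpi-B).
\end{equation}

\section{The equations}

We start from the null structure equations and one Bianchi equation \cite[Chapter 1]{Chr}, written in our frame. In this display only, all contractions refer to $\gamma$, and $Q=(\hat\chi\cdot\hat\uchi-K_\gamma)\gamma+\frac12\tr\chi\,\hat\uchi+\frac12\tr\uchi\,\hat\chi$:
\begin{gather*}
\cL\gamma=2\chi,\quad \ucL\gamma=2\Omega^2\uchi,\quad L\log\Omega=-\omega,\quad 2d\log\Omega=\eta+\ueta,\quad \partial_ub=2\Omega^2(\eta-\ueta)^\sharp,\\
L\tr\chi=-|\chi|^2-2\omega\tr\chi,\qquad \uL\tr\uchi=-\Omega^2|\uchi|^2,\\
\ucL\chi=\Omega^2(\nabla\eta+\nabla\eta^T+2\eta\otimes\eta+Q),\qquad
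\cL(\Omega^2\uchi)=\Omega^2(\nabla\ueta+\nabla\ueta^T+2\ueta\otimes\ueta+Q),\\
\cL\eta=\chi\cdot\ueta-\beta=\cC\chi+\tr\chi\,\ueta,\qquad
\ucL\ueta=\Omega^2(\uchi\cdot\eta+\ubeta)=\cC(\Omega^2\uchi)+\Omega^2\tr\uchi\,\eta,\\
\uL\omega=\Omega^2(\rho-2\eta\cdot\ueta+|\ueta|^2),\qquad \rho=-K_\gamma-\tfrac14\tr\chi\tr\uchi+\tfrac12\hat\chi\cdot\hat\uchi,\\
\Omega^{-2}\ucL\beta=d\rho+{}^*d\sigma+3(\eta\rho+{}^*\eta\,\sigma)+2\hat\chi\cdot\ubeta+\hat\uchi\cdot\beta-\tfrac12\tr\uchi\,\beta .
\end{gather*}

Write $f*g$ for any combination, with constant coefficients, of contractions of $f\otimes g$ with $h$ and its area form. Substituting \eqref{unknowns} gives
\begin{gather}
Dh=2Z,\qquad \uD h=2sY,\qquad D\log\Omega=-s\varpi,\qquad 2d\log\Omega=\eta+sW,\label{met}\\
D\tr Z=-|Z|^2-4\varpi-2s\varpi\tr Z,\qquad \uD\tau=-\Omega^{-2}|Y|^2,\label{ray}\\
\uD Z=\Omega^2(\nabla\eta+\nabla\eta^T+2\eta\otimes\eta-Kh)+\hat Y-2Y+sZ*Y,\label{Z}\\
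DY=\Omega^2\big(\nabla W+\nabla W^T+2sW\otimes W-(k+\tfrac12\tau)h\big)+Z*Y,\label{Y}\\
D\eta=W+sZ\cdot W-sB=\cC Z+2W+s\tr Z\,W,\label{eta}\\
\uD W=Y\cdot\eta+v\Omega^2\ubeta=\uB+\tr Y\,\eta,\label{W}\\
\uD\varpi=\Omega^2(v^3\rho-2\eta\cdot W+s|W|^2),\qquad v^3(\rho,\sigma)=-(k+\tfrac12\tau,\varsigma)+\Omega^{-2}Z*Y .\label{om}
\end{gather}
In \eqref{Y} and \eqref{om} a factor $v$ is removed by the identity $v(\Omega^2K+\frac12\tr Y)=\Omega^2(k+\frac12\tau)$, which follows from \eqref{alg}. The first variation formula for the Gauss curvature gives
\begin{equation}\label{K}
DK=\dv\cC Z-K\tr Z,\qquad \uD K=s(\dv\uB-K\tr Y).
\end{equation}
Both $D$ and $\uD$ commute with $d$. Moreover $[D,\nabla]f=\nabla Z*f$ and $[\uD,\nabla]f=s\nabla Y*f$, and these commutators vanish on scalars.

In the next statement $\psi$ stands for $\eta$ or $sW$, and $\nabla(f*g)$ for $\nabla f*g+f*\nabla g$. The sign $\sim$ suppresses constant coefficients and contractions, and a list in parentheses stands for a sum.

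\begin{proposition}\label{pairs}
We have
\begin{align}
\uD B&=-\cH^*(\Omega^2\Psi)+F_1,& D(\Omega^2\Psi)&=\Omega^2\cH B+G_1,\label{pair1}\\
\uD(-k,\varsigma)&=\cH\uB+F_2,& D\uB&=-\Omega^2\cH^*(-k,\varsigma)+G_2,\label{pair2}
\end{align}
where
\begin{align*}
F_1&\sim sY*B+\nabla(Z*Y)+\psi*Z*Y+\Omega^2\big[\nabla\tau+\psi*(\tau,\Psi)\big],\\
G_1&\sim\Omega^2\big[v\,(k,\nabla W,Z)+\nabla(Z*W)+(Z,s\varpi)*\Psi\big],\\
F_2&\sim Y+sY*\Psi+\nabla Y*\eta,\\
G_2&\sim\nabla(Z*Y)+\Omega^2\big[\nabla\tau+KW+\psi*(\nabla W,k,\tau,\psi*W)\big].
\end{align*}
Furthermore,
\begin{gather}
D\mu\sim\nabla W+KZ+\nabla(Z*\psi),\qquad \uD\umu\sim KY+\nabla(Y*\psi),\label{mu}\\
\uD\nu=\Delta(\uD\varpi+\Omega^2k)-\dv F_1+s\nabla\big(Y*(d\varpi-B)\big).\label{nu}
\end{gather}
\end{proposition}

\begin{proof}
The equation for $B$ is the Bianchi equation multiplied by $v^3$, with $\ubeta,\rho,\sigma$ eliminated by \eqref{W} and \eqref{om}. By \eqref{eta},
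\begin{equation}\label{cod}
\cC Z=-sB-W+sZ*W .
\end{equation}
Insert this and \eqref{K} in $Dk=vk+vDK$. Next, $dW=-v\,d\eta$ and \eqref{eta} give $D\,dW=dB-d(Z\cdot W)$. These two formulas yield the equation for $\Psi$.

The first equation in \eqref{pair2} is \eqref{K} together with the exterior derivative of \eqref{W}. For the second, apply $\cC$ to \eqref{Y} and use the two-dimensional identity
\[
\cC(\nabla W+\nabla W^T-kh)=dk-{}^*d\curl W+2KW .
\]
To get \eqref{mu}, subtract the divergences of \eqref{eta} and \eqref{W} from the equations for $DK$ and $\uD k$. Finally,
$\uD(d\varpi-B)=d(\uD\varpi+\Omega^2k)+{}^*d(\Omega^2\varsigma)-F_1$. Its divergence is \eqref{nu}, because $\dv{}^*d=0$.
\end{proof}

The factor $v$ in $G_1$ is the only unbounded coefficient in the system that we estimate.

\section{Definition of norms}\label{norms}

Let $|f|_m^2=\sum_{j\le m}\int_{S_{u,v}}|\nabla^jf|^2$, computed with $h$. This is a function of $(u,x)$. In a mixed norm such as $L^2_xL^\infty_uH^m$, the leftmost norm is taken last, and $L^\infty$ without a subscript refers to both variables.

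For a covariant tensor of rank $l$ we have $\|(v\nabla)^if\|_{L^2(S,\gamma)}=v^{1-l}\|\nabla^if\|_{L^2(S,h)}$. Also $dv=v^2dx$. The norms of \cite{Ang} therefore translate as follows, for each number of derivatives $v\nabla$.
\[
\begin{array}{l|l}
\text{with }\gamma\text{ and }v&\text{with }h\text{ and }x\\ \hline
v\ueta\in L^\infty,\quad \ueta\in L^2_v& W\in L^\infty,\quad W\in L^2_x\\
v^{-1}(\hat\chi,\tr_\gamma\chi-\frac2v)\in L^1_v,\quad v^{-1/2}(\hat\chi,\tr_\gamma\chi-\frac2v)\in L^2_v& Z\in L^1_x,\quad s^{1/2}Z\in L^2_x\\
\omega\in L^1_v,\quad v^{1/2}\omega\in L^2_v&\varpi\in L^1_x,\quad s^{1/2}\varpi\in L^2_x\\
\hat\uchi,\ v(\tr_\gamma\uchi+\frac2v),\ v\ubeta\in L^2_u&\Omega^{-2}\hat Y,\ \tau,\ v\ubeta\in L^2_u\\
v^{3/2}\beta,\ v(K_\gamma-v^{-2},\check\sigma)\in L^2_v& s^{1/2}B,\ \Psi\in L^2_x\\
v^{3/2}(K_\gamma-v^{-2},\check\sigma)\in L^2_u& s^{1/2}\Psi\in L^2_u
\end{array}
\]

\section{The main theorem}\label{thm}

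\begin{theorem}\label{main}
Let $N\ge4$, $n=N-1$, $v_0>0$ and $M\ge1$. There are $\epsilon,C>0$, depending only on $N,v_0,M$, with the following property. Let $w:[u_0,U)\to(0,1]$ be smooth and nonincreasing, with $\int_{u_0}^Uw^{-2}du\le\epsilon$. Let smooth characteristic data satisfying the constraints be given on $H_{u_0}$ and $\uH_{v_0}$. Assume that on $H_{u_0}$, in a fixed finite atlas of $\mathbb S^2$, the metric $h$ is bounded by $M$ in $C^3(\mathbb S^2)$ and $\det h\ge M^{-1}$. Assume also that the following norms are at most $M$. On $H_{u_0}$:
\begin{equation}\label{I1}
\|(\eta,W)\|_{L^\infty_xH^n},\quad \|(Z,\varpi)\|_{L^1_xH^N},\quad \|(W,s^{1/2}Z,s^{1/2}\varpi)\|_{L^2_xH^N},\quad \|(s^{1/2}B,w\Psi)\|_{L^2_xH^n}.
\end{equation}
On $\uH_{v_0}$:
\begin{equation}\label{I2}
\|\eta\|_{L^\infty_uH^n},\qquad \|(\eta,wY)\|_{L^2_uH^N},\qquad \|\Psi\|_{L^2_uH^n}.
\end{equation}
In addition:
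\begin{equation}\label{I3}
\sup_{H_{u_0}}|\tau|_N,\qquad \sup_{\uH_{v_0}}|\tr Z|_N,\qquad |K|_{n-1}\ \text{on }S_{u_0,v_0}.
\end{equation}
Then:

i) There is a unique smooth solution of \eqref{einstein} with these data for $u_0\le u<U$, $v_0\le v<\infty$.

ii) It satisfies
\begin{gather}
\|\log\Omega\|_{L^\infty H^N}+\|(\eta,\,W,\,v(\eta-\eta_\infty))\|_{L^\infty H^n}\le C,\label{O1}\\
\|(Z,s^{1/2}\varpi)\|_{L^2_xL^\infty_uH^n}+\|\varpi\|_{L^1_xL^\infty_uH^n}+\|wY\|_{L^2_uL^\infty_xH^n}+\|w\tau\|_{L^2_uL^\infty_xH^N}\le C,\label{O2}\\
\|(s^{1/2}B,w\Psi)\|_{L^\infty_uL^2_xH^n}+\|(s^{1/2}\Psi,wv\ubeta)\|_{L^\infty_xL^2_uH^n}\le C,\label{O3}\\
\|(Z,s^{1/2}\varpi,wW)\|_{L^\infty_uL^2_xH^N}+\|(wY,\eta)\|_{L^\infty_xL^2_uH^N}\le C,\label{O4}
\end{gather}
where $\eta_\infty$ is a 1-form with $\cL\eta_\infty=0$.

iii) The metric extends continuously to $u=U$. Let $1<a<\infty$, and suppose that $\hat\uchi|_{\uH_{v_0}}$ is not in $L^a$ in any neighbourhood of a point $P\in S_{U,v_0}$. Then the Christoffel symbols in the coordinates $(u,v,\theta)$ are not in $L^a$ in any neighbourhood of any point on the generator of $\{u=U\}$ through $P$.
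\end{theorem}

Theorem \ref{informal} follows; for the profile displayed there take $w^2=(U-u)\log^a\frac1{U-u}$. Ingoing data with that profile are constructed in \cite[Section 4]{Luk18}. A weight with $w(u_0)>1$ is covered by dividing it by $w(u_0)$, on which the constants then depend.

\begin{remark}\label{compare}
We compare with \cite[Theorem 7.1]{Ang}, whose hypotheses are called $\mathcal I_1,\dots,\mathcal I_4$ and whose conclusions are called $\mathcal O_1,\dots,\mathcal O_4$. We read the $L^\infty(S)$ in $\mathcal O_2$ as $L^2(S)$, as in $\mathcal I_2$.

For $N=4$, the printed hypotheses imply our assumption on $h$, \eqref{I1} and \eqref{I2}. The norms \eqref{I3} are not among them, but they appear on the right-hand sides of the estimates in \cite[Section 10]{Ang}. They are also controlled by the hypotheses of \cite{Luk18}.

For $N=4$, \eqref{O3} is exactly $\mathcal O_4$. The bounds \eqref{O1} and \eqref{O2} contain every term of $\mathcal O_1,\mathcal O_2,\mathcal O_3$ with at most three derivatives, with $\eta-\eta_\infty$ in place of $\eta$. They also contain the fourth derivatives of $\tr_\gamma\uchi$. For the other fourth derivatives we prove the flux bounds \eqref{O4}, and we do not claim the printed norms. For $N=5$, \eqref{O1}--\eqref{O3} contain all of $\mathcal O_1,\dots,\mathcal O_4$, again with $\eta-\eta_\infty$ in place of $\eta$.
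\end{remark}

\section{Basic inequalities}\label{basic}

Fix a round metric $\mathring\gamma$, and let $\Lambda$ be the least number with $\Lambda^{-1}\mathring\gamma\le h\le\Lambda\mathring\gamma$. Constants in this section depend on $N$, $v_0$, an upper bound for $\Lambda$, and whatever else is indicated.

\begin{proposition}\label{product}
For $i+j\le m\le N$,
\begin{align}
\|\nabla^if\otimes\nabla^jg\|_{L^2}&\les|f|_m|g|_m&&\text{if }m\ge2,\label{P1}\\
\|\nabla^if\otimes\nabla^jg\|_{L^2}&\les|f|_m|g|_{m-1}+|f|_{m-1}|g|_m&&\text{if }m\ge3.\label{P2}
\end{align}
\end{proposition}

\begin{proof}
The scalar embeddings $W^{1,2}\subset L^4$ and $W^{1,4}\subset L^\infty$ have constants depending only on $\Lambda$. Kato's inequality then gives $\|f\|_{L^4}\les|f|_1$ and $\|f\|_{L^\infty}\les|f|_2$ for tensors. Assume $i\ge j$. Use $L^2\times L^\infty$ if $j=0$, and $L^4\times L^4$ otherwise.
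\end{proof}

In particular $|\Omega^{\pm2}|_m$ is bounded in terms of $|\log\Omega|_m$ for $m\ge2$.

\begin{proposition}\label{transport}
For tensors $f$ and $2\le m\le n$, and for scalars $f$ and $m=N$,
\[
\big|\partial_x|f|_m\big|\les|Df|_m+|Z|_n|f|_m,\qquad \big|\partial_u|f|_m\big|\les|\uD f|_m+|Y|_n|f|_m .
\]
\end{proposition}

\begin{proof}
We have $\partial_x\int_S\phi=\int_S(D\phi+\phi\tr Z)$ for scalars $\phi$, and $[D,\nabla^j]f=\sum_{i=1}^j\nabla^iZ*\nabla^{j-i}f$. Take $\phi=|\nabla^jf|^2$ and use \eqref{P1}. For a scalar $f$, apply the result to $df$. The case of $\uD$ is the same.
\end{proof}

\begin{proposition}\label{elliptic}
Let $f$ be a tensor, with $\dv$ and $\curl$ acting on its first index. For $0\le m\le n$, with constants depending also on $|K|_{n-1}$,
\[
|f|_{m+1}\les|\dv f|_m+|\curl f|_m+|f|_m .
\]
If $S$ is a symmetric 2-tensor, then $|S|_{m+1}\les|\cC S|_m+|\tr S|_{m+1}+|S|_m$.
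\end{proposition}

\begin{proof}
Integration by parts gives $\int|\nabla f|^2=\int(|\dv f|^2+|\curl f|^2+Kf*f)$. Apply this to $\nabla^jf$ for $j\le m$. Commuting $\nabla^j$ with $\dv$ or $\curl$ produces $\sum_{i<j}\nabla^iK*\nabla^{j-1-i}f$, which \eqref{P1} bounds. For the last claim, $\dv S=\cC S+d\tr S$ and $\curl S=\pm{}^*\cC S$.
\end{proof}

\begin{proposition}\label{energy}
Let $\cM$ be $\cH$ or $-\cH^*$, and suppose that
\[
\uD f=\cM g+F,\qquad Dg=-\Omega^2\cM^*f+G .
\]
Put $E=|f|_n^2$ and $\uE=\sum_{j\le n}\int_S\Omega^{-2}|\nabla^jg|^2$. With constants depending also on $|K|_{n-1}$ and $|\log\Omega|_N$,
\[
\partial_uE+\partial_x\uE\les|f|_n\big(|F|_n+|Y|_n|f|_n+|g|_n\big)+|g|_n\big(|G|_n+(|Z|_n+s|\varpi|_n)|g|_n\big).
\]
\end{proposition}

\begin{proof}
Differentiate as in Proposition \ref{transport}, using $D\Omega^{-2}=2s\varpi\Omega^{-2}$. The only new terms are
\[
2\int_S\nabla^jf\cdot\nabla^j\cM g-2\int_S\Omega^{-2}\nabla^jg\cdot\nabla^j(\Omega^2\cM^*f).
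\]
Move $\nabla^j$ past $\Omega^2$, $\cM$ and $\cM^*$. By \eqref{P1} this costs $O(|f|_n|g|_n)$. The remaining two integrals cancel after integration by parts.
\end{proof}

\section{Characteristic initial data}\label{data}

We quote the following theorem of Rendall \cite{Ren} and Luk \cite{Luk12}.

\begin{theorem}\label{local}
Smooth characteristic data satisfying the constraints on two compact null hypersurface segments, which meet in a sphere, have a smooth vacuum development in a future neighbourhood of the two segments. It is unique in double null coordinates.
\end{theorem}

In \cite{Luk12} both segments are foliated by affine sections. For other sections, one constructs the optical functions in a smaller neighbourhood from the normal null geodesics. So for each $V<\infty$ we get a solution on $[u_0,u_0+\delta]\times[v_0,V]$ in our gauge, for some $\delta>0$.

From now on, the constants in $\les$ depend only on $N,v_0,M$. The hypothesis on $\beta$ improves the one on $\chi$, and this is what makes the compactified problem regular.

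\begin{proposition}\label{initial}
On $H_{u_0}$ we have $\|K\|_{L^\infty_xH^{n-1}}+\|Z\|_{L^2_xH^N}\les1$.
\end{proposition}

\begin{proof}
Since $Z\in L^1_xH^N$, the bound on $K$ follows from \eqref{K} and Proposition \ref{transport}.

A traceless, divergence-free symmetric tensor on a sphere is the real part of a holomorphic quadratic differential, so it vanishes. The metrics $h$ on $H_{u_0}$ form a precompact family in $C^2$. By Proposition \ref{elliptic} and Rellich's theorem, it follows that $|\hat Z|_0\les|\dv\hat Z|_0$ uniformly, and then $|\hat Z|_N\les|\dv\hat Z|_n$. Hence \eqref{cod} gives
\[
|Z|_N\les|\tr Z|_N+\phi,\qquad \phi=1+s|B|_n+s|Z|_N .
\]
By \eqref{I1} and Cauchy--Schwarz, $\|\phi\|_{L^2_x}+\int\phi\,|Z|_N\,dx\les1$. Equation \eqref{ray} now gives
\[
\partial_x|\tr Z|_N\les(|Z|_N+|\varpi|_N)(1+|\tr Z|_N)+\phi\,|Z|_N .
\]
By Gr\"onwall's inequality $|\tr Z|_N\les1$, so $|Z|_N\les\phi$.
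\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $V<\infty$, and consider a smooth solution on $[u_0,u_1]\times[v_0,V]$ with $u_1<U$. All norms are taken over this rectangle, and $\|\cdot\|_2$ is the norm of $L^2(du\,dx)$. Define the functions
\begin{gather*}
p=\Lambda+|\log\Omega|_N+|\eta|_n+|W|_n+|K|_{n-1},\qquad e=|\eta|_N,\qquad q=|\Psi|_n+|W|_N,\\
z=|Z|_n+s|\varpi|_n,\qquad z_+=|Z|_N,\qquad r=s^{1/2}(|B|_n+|\varpi|_N),\\
y=|Y|_n,\qquad y_+=|Y|_N,\qquad t=|\tau|_N .
\end{gather*}
The bootstrap assumption is $\cN\le A$, where
\[
\cN=\sup p+\|z\|_{L^2_xL^\infty_u}+\|wy\|_{L^2_uL^\infty_x}+\|z_++r+wq\|_{L^\infty_uL^2_x}+\big\|wy_++e+s^{1/2}|\Psi|_n\big\|_{L^\infty_xL^2_u}.
\]
We show that $\cN\les1$, with a constant independent of $A$, if $\epsilon$ is small in terms of $A$. We write $\les_A$ when a constant may depend on $A$, and $o(1)$ for a quantity that is $\les_A\epsilon^{1/2}$. Since $U-u_0\le\int w^{-2}\le\epsilon$, the bootstrap assumption gives
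\begin{equation}\label{small}
\|1+z+z_++q\|_2+\|y\|_{L^1_uL^\infty_x}+\|y_+\|_{L^\infty_xL^1_u}=o(1).
\end{equation}
Source terms are always estimated by \eqref{P1}, and transport equations by Proposition \ref{transport} and Gr\"onwall's inequality.

\medskip
\noindent\textbf{Step 1. Metric components and transport in $u$.}
By $\uD h=2sY$ and \eqref{small}, $h$ stays within a factor $2$ of its value on $H_{u_0}$. So $\Lambda\les1$, and the Gr\"onwall factors in the $u$ direction are at most $2$. By \eqref{W} and \eqref{K}, $|\uD W|_n+|\uD K|_{n-1}\les_Ay_+$. Hence
\[
|W|_n+|K|_{n-1}\les1 .
\]
By \eqref{ray}, $|\uD\tau|_N\les_Ay_+^2$. As $w$ is nonincreasing, $t\les_Aw^{-2}$, and therefore
\begin{equation}\label{t}
\|wt\|_{L^2_uL^\infty_x}=o(1).
\end{equation}

The remaining sources of this step are all bounded by one function,
\[
R=1+t+q+e+y_++zy_++(z_++r)y .
\]
Indeed, \eqref{Z}, \eqref{om} and Proposition \ref{pairs} give
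\begin{equation}\label{sources}
|\uD Z|_n+|\uD\varpi|_n+s^{1/2}|F_1|_n+s^{1/2}|\uD\nu|_{n-1}\les_AR .
\end{equation}
We have $\|wR\|_2\les_A1$. For the two products, this follows from
\[
\|wzy_+\|_2\le\|z\|_{L^2_xL^\infty_u}\|wy_+\|_{L^\infty_xL^2_u},\qquad
\|w(z_++r)y\|_2\le\|z_++r\|_{L^\infty_uL^2_x}\|wy\|_{L^2_uL^\infty_x}.
\]
The inequalities of Minkowski and Cauchy--Schwarz now give
\begin{equation}\label{R}
\|R\|_{L^2_xL^1_u}\le\|R\|_{L^1_uL^2_x}=o(1).
\end{equation}
Integrating in $u$ and using Proposition \ref{initial}, we obtain
\begin{equation}\label{low}
\big\|\,|Z|_n+s^{1/2}|\varpi|_n+s^{1/2}|\nu|_{n-1}\big\|_{L^2_xL^\infty_u}+\big\|\,|\varpi|_n\big\|_{L^1_xL^\infty_u}\les1 .
\end{equation}
So $\|z\|_{L^2_xL^\infty_u}\les1$, and the Gr\"onwall factors in the $x$ direction are $\les1$. By \eqref{met}, $|\log\Omega|_n\les1$.

\medskip
\noindent\textbf{Step 2. Curvature components, 1: $B$ and $\Psi$.}
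Apply Proposition \ref{energy} to \eqref{pair1}, multiply by $s$, and use $\partial_xs<0$. Since $s|G_1|_n\les_Aq+z+z_++szq$, we get
\[
\partial_u(sE)+\partial_x(s\uE)\les_ArR+q(q+z+z_+)+s|\Psi|_n\,zq .
\]
The three terms have integral $o(1)$. For the first this follows from \eqref{R}, and for the second from \eqref{small}. For the third, the integral is at most $\|s|\Psi|_n\|_{L^\infty_xL^2_u}\|z\|_{L^2_xL^\infty_u}\|q\|_2$. Thus
\begin{equation}\label{E1}
\|s^{1/2}B\|_{L^\infty_uL^2_xH^n}+\|s^{1/2}\Psi\|_{L^\infty_xL^2_uH^n}\les1 .
\end{equation}

\medskip
\noindent\textbf{Step 3. Ricci coefficients, 1: $\varpi$ and $Z$.}
Apply Proposition \ref{elliptic} to $d\varpi$, whose divergence is $\nu+\dv B$. With \eqref{low} and \eqref{E1}, this gives $\|r\|_{L^\infty_uL^2_x}\les1$. By \eqref{eta},
\begin{equation}\label{Deta}
|D\eta|_n\les1+s^{1/2}(z+r).
\end{equation}
So $|\eta|_n\les1$, and then $p\les1$ by \eqref{met}. Next, \eqref{cod} and Proposition \ref{elliptic} give $z_+\les|\tr Z|_N+1+z+r$. Inserting this in \eqref{ray},
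\[
\partial_x|\tr Z|_N\les z|\tr Z|_N+z(1+z+r)+s^{-1/2}r .
\]
Hence $|\tr Z|_N\les1+\log^{1/2}(v/v_0)$, which is square integrable in $x$. We conclude that $\|z_+\|_{L^\infty_uL^2_x}\les1$.

\medskip
\noindent\textbf{Step 4. Ricci coefficients, 2: $\eta$.}
By \eqref{alg}, \eqref{aux} and Proposition \ref{elliptic}, $e\les1+|\mu|_n+s|\Psi|_n$. So \eqref{mu} gives
\[
\partial_x|\mu|_n\les z|\mu|_n+z_++(1+z)(1+q).
\]
Therefore $|\mu(u,x)|_n\les|\mu(u,x_0)|_n+1+A/w(u)$. Since $\|A/w\|_{L^2_u}=o(1)$, \eqref{I2} and \eqref{E1} yield $\|e\|_{L^\infty_xL^2_u}\les1$.

\medskip
\noindent\textbf{Step 5. Curvature components, 2: $\uB$ and $\Psi$.}
By \eqref{Y}, $\partial_xy\les zy+1+q+t$. With \eqref{small} and \eqref{t}, this gives $\|wy\|_{L^2_uL^\infty_x}\les1$. By \eqref{alg} and Propositions \ref{elliptic} and \ref{pairs},
\[
y_+\les|\uB|_n+1+t+y,\qquad |F_2|_n\les y_++yq,\qquad |G_2|_n\les1+q+t+zy_++z_+y .
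\]
Apply Proposition \ref{energy} to \eqref{pair2} and multiply by the nonincreasing weight $w^2$:
\[
\partial_u(w^2E)+\partial_x(w^2\uE)\les(1+z)\,w^2\uE+w^2q(y_++yq)+w^2\big(1+q+t+(z+z_+)(1+t+y)\big)^2 .
\]
The second term on the right has integral $o(1)$, by \eqref{small}. The third has integral $\les1$, because $\|q\|_2=o(1)$ and
\[
\|z+z_+\|_{L^\infty_uL^2_x}+\|w(1+t+y)\|_{L^2_uL^\infty_x}\les1 .
\]
Integrate over $[u_0,u]\times[x_0,x]$, and apply Gr\"onwall's inequality in $x$ to $\int w^2\uE\,du$, with coefficient $1+\sup_uz$. We obtain
\begin{equation}\label{E2}
\|w\Psi\|_{L^\infty_uL^2_xH^n}+\|wy_+\|_{L^\infty_xL^2_u}\les1 .
\end{equation}

\medskip
\noindent\textbf{Step 6. Ricci coefficients, 3: $W$.}
By Proposition \ref{elliptic}, $|W|_N\les1+|\umu|_n+|\Psi|_n$. In \eqref{mu}, $W$ occurs only through $sW$, so
\begin{equation}\label{umu}
\big|\partial_u|\umu|_n\big|\les y|\umu|_n+y_++y\,(e+s|\Psi|_n).
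\end{equation}
By Steps 2, 4 and 5, the integral of the last two terms over $[u_0,u]$ is $\les1/w(u)$. Hence $w(u)|\umu(u,x)|_n\les w(u_0)|\umu(u_0,x)|_n+1$. With \eqref{I1} and \eqref{E2}, this gives $\|wq\|_{L^\infty_uL^2_x}\les1$.

\medskip
\noindent\textbf{Closing the bootstrap.}
We have shown that $\cN\le A$ implies $\cN\le C_0$, with $C_0$ independent of $A$, $u_1$ and $V$. The quantity $\cN$ is continuous in $u_1$. For $u_1=u_0$ it is $\les1$ by Proposition \ref{initial}, so we may assume that it is at most $C_0$ there. Take $A=2C_0$ and fix $\epsilon$ accordingly. Then $\cN\le C_0$ as long as the solution exists.

\medskip
\noindent\textbf{Existence and uniqueness.}
By Theorem \ref{local}, there is a largest $u_*\in(u_0,U]$ such that the solution exists on $[u_0,u_*)\times[v_0,V]$. Suppose $u_*<U$. On this set $s$ and $w$ are bounded below.

We first show by induction that $\cN=\cN_N$ is finite for every order $N$. Suppose that the bounds of Steps 1--6 hold at order $N-1\ge4$, with some finite constant. Repeat the six steps at order $N$, with $w=1$, on a strip $u_*-\delta\le u\le u_1$ with $u_1<u_*$. This time use \eqref{P2} in place of \eqref{P1}, also for the commutators in Propositions \ref{transport}--\ref{energy}. In each product, all factors but one now carry one derivative fewer than before. The mixed norms that we used for those factors have therefore been bounded at order $N-1$. So every estimate becomes linear in the quantities of order $N$, or quadratic in the two energy estimates. The Gr\"onwall factors and the other constants depend only on the bounds at order $N-1$, and the terms that were $o(1)$ keep their factor $\delta^{1/2}$. The result is
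\[
\cN_N\le C'\big(J+\delta^{1/4}\cN_N\big).
\]
Here $C'$ is independent of $\delta$ and $u_1$, and $J<\infty$ is a norm of the smooth data on $H_{u_*-\delta}$ and $\uH_{v_0}$. Choosing $\delta$ small completes the induction.

By the equations for $\partial_uh$ and $\partial_ub$, all $\theta$-derivatives of $h,\Omega,b,\eta,W$ are now bounded. The same follows in turn for $Z$, $Y$ and $\varpi$, from the linear transport equations \eqref{Z}, \eqref{Y} and \eqref{om}. It follows for $\uD\log\Omega$ from
\[
D\uD\log\Omega=-s\uD\varpi+[D,\uD]\log\Omega ,
\]
because $[\uL,L]=\partial_ub$ is tangent to the spheres.

Each of these nine quantities satisfies a transport equation whose right side contains only the nine and their angular derivatives. The quantities $h,\Omega,\eta,W$ satisfy one in each null direction. So a derivative involving $j+1$ null directions either reduces to derivatives involving at most $j$, or is an angular derivative of $D^{j+1}(Z,\varpi,b)$ or $\uD^{j+1}(Y,\uD\log\Omega)$. In the second case it solves a linear transport equation, obtained by commutation. By induction on $j$, all derivatives are bounded.

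Thus $g$ extends smoothly to $u=u_*$, and Theorem \ref{local}, applied on $H_{u_*}$, continues it further. The two pieces join smoothly, since the same transport equations determine all transversal derivatives on $H_{u_*}$. This contradicts the choice of $u_*$, so $u_*=U$. Uniqueness follows from the local uniqueness in Theorem \ref{local}. Letting $V\to\infty$ proves i).

The bounds in ii) have been obtained along the way, except for two. The bound for $v\ubeta=\Omega^{-2}(\uB+Y*\eta)$ follows from \eqref{E2}. For $\eta_\infty$, note that the integral of \eqref{Deta} over $[x,0)$ is $\les s$. By Proposition \ref{transport}, the Lie transports along $L$ of $\eta|_{S_{u,v'}}$ therefore converge as $v'\to\infty$. Their limit $\eta_\infty$ satisfies $|\eta-\eta_\infty|_n\les s$.

\medskip
\noindent\textbf{The singularity.}
We prove iii) in a region $v\le V$. Since $Y$ and $\nabla Y$ lie in $L^1_uL^\infty$, the metric $h$ extends continuously to $u=U$ and its first $\theta$-derivatives are bounded. Then $\partial_ub$ and its first $\theta$-derivatives are bounded, so $b$ and the flow of $L$ extend continuously. By \eqref{sources} and \eqref{R}, $\varpi$ converges in $L^1_xC^0(\mathbb S^2)$ as $u\to U$. Hence $\Omega$ extends continuously too.

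In \eqref{Y}, the terms $W$, $\nabla W$ and $k$ are bounded pointwise, and $|\tau|\le C_V(1+|Y|)$. So
\[
|DY|\le C_V(1+z)(1+|Y|).
\]
The values of $1+|Y|$ at two points of one generator of $H_u$ are therefore comparable, uniformly in $u$. So are the area elements, because $\tr Z\in L^1_xL^\infty$.

Let $\mathcal U$ be a neighbourhood of a point on the generator through $P$. By continuity of the flow, $\mathcal U$ contains the image of a fixed neighbourhood of $P$ in $\uH_{v_0}$, for all $v$ in some interval. Hence $\partial_u\gamma=2vY$ is not in $L^a(\mathcal U)$. As $g$ is bounded there, the Christoffel symbols are not in $L^a(\mathcal U)$ either. \qed

\section{Aside: three examples in Minkowski spacetime}\label{aside}

Take $N=4$ and $w=1$. Let $H_{u_0}$ be an outgoing Minkowski light cone, foliated by the sections of radius $\varrho(v,\theta)$, with $\varrho_v>0$ and $\varrho_v=1$ at $v_0$. Let $\uH_{v_0}$ be the ingoing null hypersurface issuing from the first section. The solution is flat, by uniqueness. On $H_{u_0}$ the structure equations give
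\begin{gather*}
\gamma=\varrho^2\mathring\gamma,\qquad \chi=\frac{\varrho_v}{\varrho}\gamma,\qquad \Omega^2=\varrho_v,\qquad \eta=d\log\varrho,\qquad \ueta=d\log\frac{\varrho_v}{\varrho},\\
K_\gamma=\varrho^{-2}(1-\mathring\Delta\log\varrho),\qquad \tr_\gamma\uchi=-2K_\gamma\frac{\varrho}{\varrho_v}.
\end{gather*}
Each example below satisfies the printed hypotheses of \cite[Theorem 7.1]{Ang}. The norms $\mathcal I_j$ can be made arbitrarily small by scaling down $\varrho-v$ and $U-u_0$.

\paragraph{The printed decay of $\eta$ fails.}
Take $\varrho=v+f(\theta)$, with $f$ small and not constant. The rescaled data are smooth up to $x=0$, so Theorem \ref{main} applies. Let $\Omega_\infty(u,\theta)$ be the limit of $\Omega$ along the generator of $H_u$ that starts at $(u,v_0,\theta)$. Then $\log\Omega_\infty=-\int s\varpi\,dx$ along that generator.

Since $\rho=0$, \eqref{om} and \eqref{O1} show that $\uD\varpi$ is bounded. On $H_{u_0}$ we have $\varpi=0$ and $W=-v\eta$, so $\uD\varpi=3v|\eta|^2$ there. By dominated convergence,
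\[
\lim_{u\to u_0}\frac{\log\Omega_\infty(u,\theta)}{u-u_0}=-3\int_{v_0}^\infty\frac{|df|^2_{\mathring\gamma}}{(v+f)^4}\,dv=-\frac{|df|^2_{\mathring\gamma}}{(v_0+f)^3}.
\]
The right side vanishes at a maximum of $f$, but not identically. So $\Omega_\infty(u,\cdot)$ is not constant for $u>u_0$ close to $u_0$.

The printed bound on $\|v\eta\|_{L^2(S)}$ would force $|d\log\Omega|_0\to0$ as $v\to\infty$. By interpolation with \eqref{O1}, $\Omega_\infty(u,\cdot)$ would then be constant. So that bound fails, however small $U-u_0$ is. In \cite{Ang} it is derived from $\nabla_3\eta=-\nabla_3\ueta$, which omits the derivative of $2d\log\Omega$. In \cite{LZ} such decay is obtained by normalizing the foliation at infinity.

\paragraph{The printed bounds on fourth derivatives do not all follow from four derivatives of the data.}
Let $f_\lambda$ be an $L^2$-normalized spherical harmonic of eigenvalue $\lambda^2$. Fix $v_1>v_0$ and $\phi\in C_c^\infty(v_0-v_1,1)$ with $\phi(0)\phi'(0)\ne0$. Take
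\[
\varrho=v+\lambda^{-6}\phi\big(\lambda^{4/3}(v-v_1)\big)f_\lambda .
\]
As $\lambda\to\infty$, $\varrho-v$ is bounded in $L^\infty_vH^6$, $\varrho_v-1$ in $L^\infty_vH^4\cap L^2_vH^5$, and $\varrho_{vv}$ in $L^2_vH^4$. The data on $\uH_{v_0}$ are the standard ones. So all our hypotheses hold uniformly in $\lambda$, and $U$ can be fixed.

On $S_{u_0,v_1}$, however, $|\umu|_3$ is of size $\lambda^{1/3}$. By \eqref{umu}, $|\umu|_3\to\infty$ uniformly along $\uH_{v_1}$, while $k$ is bounded in $L^2_uH^3$ there by \eqref{E1}. Hence $\|W\|_{L^2_uH^4}\to\infty$ on $\uH_{v_1}$. This contradicts the printed bound on $v(v\nabla)^4\ueta$ in $L^2_uL^\infty_vL^2(S)$.

\paragraph{A hypothesis on $\tr\uchi$ along $H_{u_0}$ is needed.}
Take $\varrho=v+\lambda^{-5}\phi(v-v_1)f_\lambda$. The printed hypotheses hold uniformly in $\lambda$, but $|\tau|_4$ is of size $\lambda$ on $S_{u_0,v_1}$. Suppose that the printed conclusions held uniformly, for a fixed $U$. They would bound $\log\Omega$ in $L^\infty_uH^4$, and $Y$ and $\tau$ in $L^2_uH^4$, on $\uH_{v_1}$. Integrating $\uD\tau=-\Omega^{-2}|Y|^2$ backwards would then bound $|\tau|_4$ on $S_{u_0,v_1}$, a contradiction.

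\end{document}
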